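\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rad}{\mathrm{rad}}

\title[Maximal function characterizations: a short proof]{A short proof of the maximal function characterizations for Hardy spaces on spaces of homogeneous type with finite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hardy space, heat kernel, maximal function, atomic decomposition}
\subjclass[2020]{42B30, 42B25, 35K08}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bui, Duong and Ly that, on a doubling space of finite measure, the atomic, non-tangential and radial Hardy spaces of a non-negative self-adjoint operator with Gaussian bounds coincide. The proof rests on a reproducing formula in which both the integrand and its primitive are local averages of the heat extension. It needs no comparison of maximal functions of different multipliers and no Whitney decomposition. We also determine when the constant function suffices as the only atom without cancellation.
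\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,d)$ be a metric space and $\mu$ a Borel measure for which the open balls $B(x,r)$ have finite, positive measure $V(x,r)$. We suppose that $\mu$ is doubling, and fix $n\ge0$ such that
\begin{equation}\label{doub}
V(x,\lambda r)\le C\lambda^nV(x,r),\qquad x\in X,\ r>0,\ \lambda\ge1.
\end{equation}
We consider an operator $L$ with two properties:
\begin{enumerate}
\item[(A1)] $L$ is self-adjoint and non-negative on $L^2(X)$;
\item[(A2)] for $t>0$, the operator $e^{-tL}$ has a kernel $p_t(x,y)$ with
\begin{equation}\tag{GE}\label{GE}
|p_t(x,y)|\le\frac{C}{V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{ct}\Big),\qquad x,y\in X.
\end{equation}
\end{enumerate}
For $0<p\le1$ and a positive integer $M$, three Hardy spaces are attached to $L$.

\begin{defn}[Atoms]\label{def-atom}
A $(p,M)_L$-atom associated to a ball $B$ of radius $r_B$ is a function $a=L^Mb$, where $b\in\mathcal D(L^M)$ and
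\[
\supp L^mb\subset B,\qquad \|L^mb\|_\infty\le r_B^{2(M-m)}\mu(B)^{-1/p},\qquad m=0,\dots,M.
\]
If $\mu(X)<\infty$, the functions with $\|a\|_\infty\le\mu(X)^{-1/p}$ also count as atoms. We call them global atoms.
\end{defn}

\begin{defn}[Atomic Hardy space]
An atomic representation of $f\in L^2(X)$ is an expansion $f=\sum_j\lambda_ja_j$ into atoms, convergent in $L^2(X)$, with $(\lambda_j)\in\ell^p$. Let $\|f\|_{H^p_{L,at,M}}$ be the infimum of $\|(\lambda_j)\|_{\ell^p}$ over these expansions. Completing the set of functions that have one gives $H^p_{L,at,M}(X)$.
\end{defn}

\begin{defn}[Maximal Hardy spaces]
For $f\in L^2(X)$ put
\[
f^*_L(x)=\sup_{t>0}\sup_{d(x,y)<t}|e^{-t^2L}f(y)|,\qquad f^+_L(x)=\sup_{t>0}|e^{-t^2L}f(x)|.
\]
The space $H^p_{L,\max}(X)$ is the completion of $\{f\in L^2(X):f_L^*\in L^p(X)\}$ under $\|f^*_L\|_p$. Using $f_L^+$ in place of $f_L^*$ gives $H^p_{L,\rad}(X)$.
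\end{defn}

We recall how these spaces came to be identified.
\begin{enumerate}[(i)]
\item For the Laplacian on $\mathbb R^n$, the maximal theory is due to Fefferman and Stein \cite{FS}, and the atomic decomposition to Coifman \cite{Co} and Latter \cite{La}. Calder\'on \cite{Ca} produced atoms by cutting a reproducing formula along the level sets of a maximal function. Wilson \cite{W} gave a short proof that uses only the non-tangential maximal function of the harmonic extension.

\smallskip
\item Dekel, Kerkyacharian, Kyriazis and Petrushev found a telescoping argument \cite{DKKP1} that applies to operators with H\"older continuous Markovian heat kernels \cite{DKKP2}. Song and Yan adapted Calder\'on's method to (A1) and (A2) alone, first on $\mathbb R^n$ \cite{SY1} and then when $\mu(X)=\infty$ \cite{SY2}. For local Hardy spaces see \cite{BDL1} and, recently, \cite{LZ}.

\smallskip
\item Bui, Duong and Ly \cite[Theorem 1.4]{BDL} treated $\mu(X)<\infty$. They combine the maximal function estimates of \cite{SY2} with a decomposition related to that of \cite{DKKP2}.
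\end{enumerate}

Our aim is a simpler proof of the result in (iii).

\begin{thm}\label{thm1}
Suppose that $\mu(X)<\infty$ and that {\rm(A1)} and {\rm(A2)} hold. If $0<p\le1$ and $M>\frac n2(\frac1p-1)$, then every $f\in L^2(X)$ has an atomic representation, and
\begin{equation}\label{cycle}
\|f\|_{H^p_{L,at,M}}\lesssim\|f_L^*\|_p\lesssim\|f_L^+\|_p\lesssim\|f\|_{H^p_{L,at,M}}.
\end{equation}
Hence $H^p_{L,at,M}(X)=H^p_{L,\max}(X)=H^p_{L,\rad}(X)$ with equivalent quasi-norms.
\end{thm}

Like \cite{DKKP1,SY2,BDL}, we follow Calder\'on's plan: cut a reproducing formula into pieces, and bound each piece by telescoping in the scale. Two changes shorten the argument.

The first concerns the formula. In \cite{SY2,BDL} its integrand and its primitive involve new spectral multipliers of $f$. Their maximal functions must be compared with $f^*_L$, which takes kernel bounds for Schwartz multipliers, almost orthogonality and a change of aperture \cite[Section 2]{SY2}. We choose the primitive first. With $u_t=e^{-t^2L}f$,
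\begin{equation}\label{key}
-t\partial_t\big[\Phi(t\sqrt L)u_t\big]=\Psi(t\sqrt L)u_t,\qquad\text{where }\ \Psi(\xi)=2\xi^2\Phi(\xi)-\xi\Phi'(\xi).
\end{equation}
If $\widehat\Phi$ has compact support, so has $\widehat\Psi$. By finite propagation speed, $\Phi(t\sqrt L)u_t$ and $\Psi(t\sqrt L)u_t$ are then both local averages of $u_t$ itself, and there is nothing to compare.

The second concerns the pieces. We list the tents over Vitali balls of the level sets of $f_L^*$, and remove from each tent those that precede it; compare the tent space decompositions of Coifman, Meyer and Stein \cite{CMS}. Every piece is then the region between two Lipschitz graphs, and one estimate, Lemma \ref{lem-graphs}, replaces the three successive case analyses of \cite[Lemma 3.1]{BDL}. The distance to the complement of a level set is never used. So level sets equal to $X$, which are the obstacle in the finite measure case, need no separate treatment.

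\bigskip

One point in the statement needs comment. The proof in \cite{BDL} uses global atoms as defined above, for the terms called $f_2$ and $f_1^0$ there. However, \cite[Definition 1.1]{BDL} lists only the constant one. Our second result shows that the narrower reading follows from Theorem \ref{thm1} whenever it is true.

\begin{thm}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, admit the constant $\mu(X)^{-1/p}$ as the only global atom. Then the three Hardy spaces coincide, with equivalent quasi-norms, if and only if
\begin{equation}\tag{K}\label{K}
\int_X\phi\,d\mu\neq0\quad\text{for every }\phi\in\ker L\setminus\{0\}.
\end{equation}
\end{thm}

\noindent Condition \eqref{K} holds if $L$ is injective or if $\ker L$ consists of the constants. It fails for the Neumann Laplacian on $[0,1]\cup[2,3]$, which satisfies (A1) and (A2).

Section \ref{sec2} contains one kernel estimate and the last two inequalities of \eqref{cycle}. Section \ref{sec3} completes the proofs of both theorems. Apart from textbook results, the only fact we quote is finite propagation speed.

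\bigskip

\textbf{Notation.} We write $A\lesssim B$ for $A\le CB$. In the proof of Theorem \ref{thm1}, $C$ depends only on $p$, $M$ and the constants in \eqref{doub} and \eqref{GE}. The uncentred Hardy--Littlewood maximal operator is denoted by $\MM$; it is bounded on $L^2(X)$ \cite[Theorem 2.2]{He}. For $f\in L^2(X)$, $u_t(x)$ is a measurable version of $e^{-t^2L}f(x)$ that is continuous in $t$. One exists because $t\mapsto e^{-t^2L}f$ is $C^1$ in $L^2(X)$. No regularity in $x$ is assumed, so suprema over points of $X$ are essential suprema. Recall that $X$ is separable, by \eqref{doub}.

From now on $\mu(X)<\infty$. Then $X$ is bounded. Indeed, if $d(x,x_0)=2r>0$, then
\[
V(x_0,r)\le V(x,3r)\lesssim V(x,r)\le\mu(X\setminus B(x_0,r)),
\]
which for fixed $x_0$ is impossible when $r$ is large. We fix $R>\operatorname{diam}X$.

\section{Kernel and maximal function estimates}\label{sec2}

Summing \eqref{GE} over dyadic annuli gives
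\begin{equation}\label{heat}
\|p_{t^2}(x,\cdot)\|_1\lesssim1,\qquad \|p_{t^2}(x,\cdot)\|_2+\|p_{t^2}(\cdot,x)\|_2\lesssim V(x,t)^{-1/2}.
\end{equation}
Let $g,h\in L^2(X)$ vanish outside two open sets at distance $r$ from each other. By \eqref{GE} and Schur's test, $|\langle e^{-tL}g,h\rangle|\lesssim e^{-r^2/(2ct)}\|g\|_2\|h\|_2$. Under (A1), this Davies--Gaffney estimate implies finite propagation speed \cite[Lemma 3.2 and Theorem 3.4]{CS}: with $\kappa=\sqrt{2/c}$,
\begin{equation}\label{wave}
\langle\cos(s\sqrt L)g,h\rangle=0\qquad\text{for }|s|<\kappa r.
\end{equation}

Let $\EE$ be the class of even Schwartz functions on $\mathbb R$ with Fourier transform supported in $[-\kappa/2,\kappa/2]$. The next lemma is a weak form of \cite[Lemma 3.5]{HLMMY}.

\begin{lem}\label{lem-local}
If $\varphi\in\EE$, $t>0$ and $g\in L^2(X)$, then
\[
|\varphi(t\sqrt L)g(x)|\le C_\varphi\|g\|_{L^\infty(B(x,t))}\qquad\text{for a.e. }x\in X.
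\]
\end{lem}

\begin{proof}
Fix $N>n/4$. By \eqref{heat} and \eqref{doub}, the operator
\[
(I+t^2L)^{-N}=\frac1{\Gamma(N)}\int_0^\infty s^{N-1}e^{-s}e^{-st^2L}\,ds
\]
has a kernel $G_t$ with
\[
\|G_t(x,\cdot)\|_2\lesssim V(x,t)^{-1/2}\int_0^\infty s^{N-1}e^{-s}(1+s^{-n/4})\,ds\lesssim V(x,t)^{-1/2}.
\]
Now $\varphi(t\sqrt L)=(I+t^2L)^{-N}S_t$, where $\|S_t\|_{2\to2}\le\sup_\xi(1+\xi^2)^N|\varphi(\xi)|$. So $\varphi(t\sqrt L)$ has a kernel $K_t$ with $\|K_t(x,\cdot)\|_2\le C_\varphi V(x,t)^{-1/2}$. Since
\[
\varphi(t\sqrt L)=\frac1{2\pi}\int\widehat\varphi(s)\cos(st\sqrt L)\,ds,
\]
\eqref{wave} shows that $K_t(x,y)=0$ a.e.\ on $\{d(x,y)\ge t\}$. Apply the Cauchy--Schwarz inequality on $B(x,t)$.
\end{proof}

To pass from $f_L^+$ to $f_L^*$ we use the absorption argument of Str\"omberg and Torchinsky \cite[Chapter V]{ST}, as does \cite[Theorem 3.1]{SY2}. We need it only for the heat semigroup, so the semigroup law can take the place of a reproducing formula.

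\begin{prop}\label{prop-max}
For $f\in L^2(X)$ we have $\|f_L^*\|_2\lesssim\|f\|_2$ and $\|f_L^*\|_p\lesssim\|f_L^+\|_p$.
\end{prop}

\begin{proof}
Put $\theta=p/2$, $\sigma=n/\theta$ and $\omega_t(x,y)=1+d(x,y)/t$. Define
\[
f^{**}(x)=\sup_{t>0}\sup_{y\in X}\omega_t(x,y)^{-\sigma}|u_t(y)|,
\]
so that $f^*_L\le2^\sigma f^{**}$. For $g\ge0$, \eqref{GE} and \eqref{doub} give
\begin{equation}\label{avg}
\begin{aligned}
\int_X|p_{t^2}(y,z)|\,\omega_t(y,z)^\sigma g(z)\,d\mu(z)
&\lesssim\sup_{r\ge t}\frac1{V(y,r)}\int_{B(y,r)}g\,d\mu\\
&\lesssim\omega_t(x,y)^n\MM g(x).
\end{aligned}
\end{equation}
The last step uses $x\in B(y,\omega_t(x,y)r)$. Taking $g=|f|$ gives $f^{**}\lesssim\MM f$. This proves the first claim and shows that $f^{**}<\infty$ a.e.

Since $\omega_t(x,z)\le\omega_t(x,y)\omega_t(y,z)$, for a.e.\ $z$ we have
\[
|u_t(z)|\le f_L^+(z)^\theta\big[\omega_t(x,y)^\sigma\omega_t(y,z)^\sigma f^{**}(x)\big]^{1-\theta}.
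\]
Insert this in $u_{\sqrt2\,t}=e^{-t^2L}u_t$. By \eqref{avg} and $\sigma(1-\theta)+n=\sigma$,
\[
|u_{\sqrt2\,t}(y)|\lesssim\omega_t(x,y)^\sigma f^{**}(x)^{1-\theta}\MM\big((f_L^+)^\theta\big)(x).
\]
Hence $(f^{**})^\theta\lesssim\MM((f_L^+)^\theta)$ wherever $f^{**}$ is finite. Taking $L^2$ norms gives $\|f^{**}\|_p\lesssim\|f_L^+\|_p$.
\end{proof}

The next estimate is well known; see \cite{HLMMY,SY2}. We include a proof that avoids Gaussian bounds for the time derivatives of $p_t$.

\begin{prop}\label{prop-atom}
Let $M>\frac n2(\frac1p-1)$. If $f$ has an atomic representation, then $\|f_L^+\|_p\lesssim\|f\|_{H^p_{L,at,M}}$.
\end{prop}

\begin{proof}
If $f=\sum\lambda_ja_j$ in $L^2(X)$, then $(f_L^+)^p\le\sum|\lambda_j|^p((a_j)_L^+)^p$ a.e. So it is enough to show $\|a_L^+\|_p\lesssim1$ for each atom $a$. By \eqref{heat}, $a_L^+\lesssim\|a\|_\infty$. This settles global atoms. For an atom $a=L^Mb$ associated to a ball $B$ of radius $r$, it gives $\|a_L^+\|_{L^p(2B)}\lesssim1$.

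Let $j\ge1$, $\rho=2^jr$ and $x\in2^{j+1}B\setminus2^jB$. By \eqref{doub},
\[
V(z,t)^{-1}\lesssim(1+\rho/t)^n\mu(2^jB)^{-1},\qquad z\in2^{j+1}B.
\]
We estimate $e^{-t^2L}a(x)$ in two ways. The first is \eqref{GE}, with $d(x,B)\ge\rho/2$. For the second, write $e^{-t^2L}a=e^{-sL}(L^Me^{-sL})e^{-sL}b$ with $s=t^2/3$, so that
\[
|e^{-t^2L}a(x)|\lesssim\|p_s(x,\cdot)\|_2\;t^{-2M}\int_B\|p_s(\cdot,y)\|_2|b(y)|\,d\mu(y),
\]
and use \eqref{heat}. Together these give
\[
|e^{-t^2L}a(x)|\lesssim\frac{\mu(B)^{1-1/p}}{\mu(2^jB)}\Big(1+\frac\rho t\Big)^n\min\Big\{e^{-\rho^2/(4ct^2)},\Big(\frac rt\Big)^{2M}\Big\}.
\]
Choose $\beta\in(0,1)$ with $2M\beta p>n(1-p)$. The minimum is at most
\[
2^{-2M\beta j}(\rho/t)^{2M\beta}e^{-(1-\beta)\rho^2/(4ct^2)}.
\]
Thus $a_L^+\lesssim2^{-2M\beta j}\mu(B)^{1-1/p}\mu(2^jB)^{-1}$ a.e.\ on the annulus, and
\[
\int_{X\setminus2B}(a_L^+)^p\,d\mu\lesssim\sum_{j\ge1}2^{-2M\beta pj}\,2^{n(1-p)j}\lesssim1.\qedhere
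\]
\end{proof}

\section{Maximal function characterizations}\label{sec3}

\subsection{Proof of Theorem \ref{thm1}}
In view of Propositions \ref{prop-max} and \ref{prop-atom}, only the first inequality in \eqref{cycle} is left. Fix $f\in L^2(X)$. Then $f_L^*\in L^2(X)\subset L^p(X)$.

\medskip

\noindent\textbf{Step 1: The reproducing formula.}
Take $\varphi\in\EE$ with $\varphi(0)=1$. Let $P$ be the Taylor polynomial of order $2M-2$ at $0$ of the even function $e^{\xi^2}/\varphi(\xi)$, and put $\Phi=P\varphi$. Then $\Phi\in\EE$ and $\Phi(\xi)e^{-\xi^2}=1+O(\xi^{2M})$. Therefore
\[
\Psi(\xi):=-\xi e^{\xi^2}\big(\Phi(\xi)e^{-\xi^2}\big)'=2\xi^2\Phi(\xi)-\xi\Phi'(\xi)
\]
belongs to $\EE$ and is $O(\xi^{2M})$ at $0$. By the Paley--Wiener theorem,
\[
\Psi_m(\xi):=\xi^{-2(M-m)}\Psi(\xi)\in\EE,\qquad m=0,\dots,M.
\]
The spectral theorem gives \eqref{key} in $L^2(X)$.

Let $Z=X\times(0,R)$. For a measurable set $E\subset Z$ with slices $E^t=\{y:(y,t)\in E\}$, define
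\[
b_E=\int_0^Rt^{2M}\Psi_0(t\sqrt L)[\chi_{E^t}u_t]\,\frac{dt}t.
\]
The integral converges absolutely in $L^2(X)$. By dominated convergence, $E\mapsto b_E$ is countably additive in $L^2(X)$. If $b_E^\epsilon$ denotes the same integral over $(\epsilon,R)$, then
\begin{equation}\label{Lmb}
L^mb_E^\epsilon=\int_\epsilon^Rt^{2(M-m)}\Psi_m(t\sqrt L)[\chi_{E^t}u_t]\,\frac{dt}t,\qquad m=0,\dots,M.
\end{equation}

Put $f_0=\Phi(R\sqrt L)u_R$. By \eqref{key}, $L^Mb_Z^\epsilon=\Phi(\epsilon\sqrt L)u_\epsilon-f_0$, and this tends to $f-f_0$ in $L^2(X)$ as $\epsilon\to0$. Since $L^M$ is closed,
\begin{equation}\label{repr}
f=f_0+L^Mb_Z.
\end{equation}
Every ball of radius $R$ equals $X$, so Lemma \ref{lem-local} gives
\begin{equation}\label{top}
\|f_0\|_\infty\lesssim\|u_R\|_\infty\le\inf_Xf_L^*\le\mu(X)^{-1/p}\|f_L^*\|_p.
\end{equation}
Thus $f_0$ is a global atom times a coefficient $\lesssim\|f_L^*\|_p$.

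\medskip

\noindent\textbf{Step 2: The partition.}
For $i\in\mathbb Z$ let $\Omega_i=\{f_L^*>2^i\}$. Apply the Vitali covering lemma \cite[Theorem 1.2]{He} to all the balls $B(y,t)\subset\Omega_i$ with $t<R$. It selects disjoint balls $B_{i,k}=B(x_{i,k},r_{i,k})\subset\Omega_i$, such that each $B(y,t)$ in the family meets some $B_{i,k}$ with $t\le2r_{i,k}$. Here $k=1,2,\dots$ runs through a finite or countable set, possibly empty. Define
\[
v_{i,k}(y)=\big(4r_{i,k}-\tfrac12d(y,x_{i,k})\big)_+,\qquad T_{i,k}=\{(y,t)\in Z:t<v_{i,k}(y)\}.
\]
Directly from the definition,
\begin{equation}\label{tent}
(y,t)\in T_{i,k}\quad\Longrightarrow\quad t<4r_{i,k}\ \text{ and }\ B(y,t)\subset8B_{i,k}.
\end{equation}
If $(y,t)\in Z$ and $B(y,t)\subset\Omega_i$, then $t\le2r_{i,k}$ and $d(y,x_{i,k})<3r_{i,k}$ for some $k$, so $(y,t)\in T_{i,k}$. If $B(y,t)\not\subset\Omega_i$, then $y\in B(x,t)$ for some $x$ with $f_L^*(x)\le2^i$. Consequently
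\begin{equation}\label{small}
|u_t(y)|\le2^i\qquad\text{for a.e. }(y,t)\in Z\setminus\textstyle\bigcup_kT_{i,k}.
\end{equation}

Say that $(i',k')$ precedes $(i,k)$ if $i'>i$, or if $i'=i$ and $k'<k$. Let $w_{i,k}$ be the supremum of $v_{i',k'}$ over the preceding pairs, or $0$ if there are none. Both $v_{i,k}$ and $w_{i,k}$ are $\frac12$-Lipschitz, with values in $[0,4R]$. Removing the preceding tents from $T_{i,k}$ leaves
\[
E_{i,k}=\{(y,t)\in Z:w_{i,k}(y)\le t<v_{i,k}(y)\}.
\]
These sets are disjoint. By \eqref{small} at level $i+1$, we have $|u_t(y)|\le2^{i+1}$ a.e.\ on $E_{i,k}$.

If $(y,t)\in T_{i,k}$, then $V(y,t)\lesssim\mu(\Omega_i)$ by \eqref{tent}, and $\mu(\Omega_i)\to0$ as $i\to\infty$. So a point that lies in some tent lies in a first one, and hence in some $E_{i,k}$. Outside all the tents, $u_t(y)=0$ a.e.\ by \eqref{small}. Writing $b_{i,k}=b_{E_{i,k}}$, we conclude that
\begin{equation}\label{sumb}
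b_Z=\sum_{i,k}b_{i,k}\qquad\text{in }L^2(X).
\end{equation}

\medskip

\noindent\textbf{Step 3: The pieces are multiples of atoms.}
We use the following estimate, which is proved at the end of this subsection.

\begin{lem}\label{lem-graphs}
Let $v,w:X\to[0,\infty)$ be $\frac12$-Lipschitz, and let
\[
E=\{(y,t)\in Z:w(y)\le t<v(y)\}.
\]
If $|u_t(y)|\le\lambda$ a.e.\ on $E$, then $\|L^Mb_E^\epsilon\|_\infty\lesssim\lambda$, uniformly in $\epsilon\in(0,R)$.
\end{lem}

We claim that
\begin{equation}\label{size}
|L^mb^\epsilon_{i,k}|\lesssim2^ir_{i,k}^{2(M-m)}\chi_{8B_{i,k}},\qquad m=0,\dots,M.
\end{equation}
By Lemma \ref{lem-local} and \eqref{tent}, for a.e.\ $t$ the function $\Psi_m(t\sqrt L)[\chi_{E_{i,k}^t}u_t]$ is bounded by $C2^i$, vanishes outside $8B_{i,k}$, and is zero if $t\ge4r_{i,k}$. For $m<M$, integrating in \eqref{Lmb} gives \eqref{size}. For $m=M$, the support is as claimed, and the bound is Lemma \ref{lem-graphs}.

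As $\epsilon\to0$, we have $b_{i,k}^\epsilon\to b_{i,k}$ in $L^2(X)$, while $L^mb_{i,k}^\epsilon$ stays bounded in $L^2(X)$. The graph of $L^m$ is weakly closed. Hence $b_{i,k}\in\mathcal D(L^M)$, and $L^mb_{i,k}$ is a weak limit of $L^mb_{i,k}^\epsilon$, so it also satisfies \eqref{size}. Therefore
\[
L^Mb_{i,k}=\lambda_{i,k}a_{i,k},\qquad\lambda_{i,k}=C2^i\mu(9B_{i,k})^{1/p},
\]
where $a_{i,k}$ is a $(p,M)_L$-atom associated to $9B_{i,k}$. For fixed $i$ the balls $B_{i,k}$ are disjoint subsets of $\Omega_i$, so
\[
\sum_{i,k}\lambda_{i,k}^p\lesssim\sum_i2^{ip}\mu(\Omega_i)\lesssim\|f_L^*\|_p^p.
\]

\medskip

\noindent\textbf{Step 4: Convergence.}
For $0\le g\in L^2(X)$,
\begin{align*}
\int_X\sum_{i,k}|L^Mb_{i,k}|\,g\,d\mu
&\lesssim\sum_{i,k}2^i\int_{8B_{i,k}}g\,d\mu
\lesssim\sum_{i,k}2^i\int_{B_{i,k}}\MM g\,d\mu\\
&\le\int_X\sum_i2^i\chi_{\Omega_i}\,\MM g\,d\mu
\le2\int_Xf_L^*\,\MM g\,d\mu\lesssim\|f\|_2\|g\|_2.
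\end{align*}
Thus $\sum|L^Mb_{i,k}|\in L^2(X)$, and $\sum L^Mb_{i,k}$ converges in $L^2(X)$ in any order. By \eqref{sumb} and the closedness of $L^M$, its sum is $L^Mb_Z$. Now \eqref{repr} reads
\[
f=f_0+\sum_{i,k}\lambda_{i,k}a_{i,k}.
\]
By \eqref{top} and Step 3, this is an atomic representation whose coefficients have $\ell^p$ quasi-norm $\lesssim\|f_L^*\|_p$. \qed

\bigskip

\begin{proof}[Proof of Lemma \ref{lem-graphs}]
By \eqref{Lmb},
\[
L^Mb_E^\epsilon(x)=\int_\epsilon^RF(x,t)\,\frac{dt}t,\qquad F(x,t)=\Psi(t\sqrt L)[\chi_{E^t}u_t](x).
\]
By \eqref{key}, the function
\[
H(x,t)=f_0(x)+\int_t^R\Psi(s\sqrt L)u_s(x)\,\frac{ds}s
\]
is a version of $\Phi(t\sqrt L)u_t(x)$ that is continuous in $t\in(0,R]$. Apply Lemma \ref{lem-local} to $F$, to $H$ and to $\Psi(t\sqrt L)[(1-\chi_{E^t})u_t]$. By Fubini's theorem, for a.e.\ $x$ the three resulting bounds hold for a.e.\ $t$. Fix such an $x$.

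We have $|F(x,t)|\lesssim\lambda$. The set
\[
J=\big[\tfrac23w(x),2w(x)\big]\cup\big[\tfrac23v(x),2v(x)\big]
\]
meets $(\epsilon,R)$ in a set of $dt/t$-measure at most $2\log3$. So it contributes $O(\lambda)$ to the integral.

On $B(x,t)$, the functions $v$ and $w$ differ from their values at $x$ by at most $t/2$. If $t<\frac23w(x)$ or $t>2v(x)$, it follows that $B(x,t)\cap E^t=\emptyset$, and so $F(x,t)=0$.

The remaining $t$ form the interval $I=(2w(x),\frac23v(x))\cap(\epsilon,R)$. Suppose that $I=(t_1,t_2)$ is not empty. For $t\in I$ we have $B(x,t)\subset E^t$. Hence, for a.e.\ $t\in I$,
\[
F(x,t)=\Psi(t\sqrt L)u_t(x)\qquad\text{and}\qquad|H(x,t)|\lesssim\lambda.
\]
By continuity the last bound extends to $t_1$ and $t_2$. So $I$ contributes $H(x,t_1)-H(x,t_2)=O(\lambda)$.
\end{proof}

\begin{rem}
We have normalized $f_L^*$ as in \cite{SY2}. The definition in \cite{BDL} takes the supremum of $|e^{-tL}f(y)|$ over $d(x,y)<t$. In that range $d(x,y)<\min\{t,R\}\le\sqrt{Rt}$, so this variant lies a.e.\ between $f_L^+$ and $(1+\sqrt R)^\sigma f^{**}$. By the proof of Proposition \ref{prop-max}, it defines the same space. The same proof allows ordinary suprema in place of essential ones when $p_t$ satisfies the semigroup law at every point.
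\end{rem}

\subsection{Proof of Theorem \ref{thm2}}
In this subsection constants may depend on $X$ and $L$.

Assume \eqref{K}. The representation constructed above contains only one global atom $a$. So it suffices to write $a$ as a combination, with bounded coefficients, of $\mu(X)^{-1/p}$ and an atom of the form $L^Mb$.

The kernel of $e^{-L}$ is bounded. Hence $e^{-L}$ is compact on $L^2(X)$ and maps $L^2(X)$ boundedly into $L^\infty(X)$. In particular $L$ has discrete spectrum, and so has a bounded inverse on $(\ker L)^\perp$. For bounded $h\in(\ker L)^\perp$, the identity
\[
L^{-1}h=\int_0^1e^{-sL}h\,ds+e^{-L}L^{-1}h
\]
gives $\|L^{-1}h\|_\infty\lesssim\|h\|_\infty+\|h\|_2\lesssim\|h\|_\infty$.

By \eqref{K}, either $\ker L=\{0\}$, or $\ker L$ is spanned by one function $\phi$ with $\langle1,\phi\rangle\ne0$. Put $\gamma=0$ in the first case and $\gamma=\langle a,\phi\rangle/\langle1,\phi\rangle$ in the second. Then $|\gamma|\lesssim1$ and $a-\gamma\in(\ker L)^\perp$. The function $b=L^{-M}(a-\gamma)$ satisfies $\|L^mb\|_\infty\lesssim1$ for $0\le m\le M$. Since $X$ is a ball of radius $R$, the decomposition $a=\gamma+L^Mb$ is of the required kind.

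Conversely, suppose that $\phi\in\ker L\setminus\{0\}$ has integral zero. Then $\phi$ is orthogonal to the constants and to every $L^Mb$, and hence to every function with an atomic representation in the narrower sense. On the other hand, \eqref{top} gives
\[
|\langle f,\phi\rangle|=|\langle u_R,\phi\rangle|\lesssim\|f_L^*\|_p,\qquad f\in L^2(X).
\]
So $\langle\cdot,\phi\rangle$ extends to a continuous functional on $H^p_{L,\max}(X)$, and it does not vanish at $\phi$. The functions with such a representation are therefore not dense in $H^p_{L,\max}(X)$. \qed

\end{document}
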